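\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,tikz}

\newcommand{\wt}{\widetilde}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\FVol}{\operatorname{FVol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\begin{document}

\title[Super-exponential Dehn functions from a subdivided cube]{Super-exponential 2-dimensional Dehn functions from a subdivided cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Barnard, Brady and Dani that $\exp^n(\sqrt x)$ and $\exp^n(x)$ are 2-dimensional Dehn functions of groups of type $\mathcal F_3$ for all $n\geq1$.
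\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Dehn function of a group records how much area is needed to fill a loop of given length. One dimension higher among Gromov's filling invariants \cite{gromov} is the function $\delta^{(2)}$, which records how much volume is needed to fill a 2-sphere of given area. It is defined for groups of type $\mathcal F_3$, those having a classifying space with finite 3-skeleton.

It is difficult to make $\delta^{(2)}$ grow quickly. Papasoglu \cite{papa} proved that it always has a recursive upper bound, which is false for the ordinary Dehn function and, by Young \cite{young}, for the filling function of arbitrary 2-cycles. Wang and Pride \cite{wp} found a group with $e^{\sqrt x}\preceq\delta^{(2)}(x)\preceq e^x$. Papasoglu's question of whether faster growth occurs was answered by Barnard, Brady and Dani. Write $\exp^0(x)=x$ and $\exp^{n+1}(x)=\exp^n(e^x)$.

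\begin{theorem}[\cite{bbd}]\label{main}
Let $n\geq1$. There are groups $H_n$ and $G_n$ of type $\mathcal F_3$ such that
\[
\delta^{(2)}_{H_n}(x)\simeq\exp^n(\sqrt x)\qquad\text{and}\qquad\delta^{(2)}_{G_n}(x)\simeq\exp^n(x).
\]
\end{theorem}

Our purpose is to give a simpler proof. The groups we use are variants of those in \cite{bbd}. They have finite 3-dimensional classifying spaces, and the proof gives the same formulas for their filling functions of 2-cycles. We use no result of \cite{bbd}; our tools are Britton's lemma, the Hurewicz theorem and the basic facts about graphs of spaces. There are three simplifications.

\begin{enumerate}
\item We start from a tiled sphere and give every face and every edge its own stable letters. The only inductive hypothesis is that each face lies in some copy of $F_2\times F_2$. Nothing needs to be known about how these copies intersect. This dispenses with the recursive lists of generators in \cite{bbd}, the inductive analysis of the subgroups they generate, and the need for a palindromic automorphism.
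\item For the lower bounds we do not build balls or prove that they embed. Each sphere is homotopic to the previous one in the complement of the old 3-cells, so its filling volume is no smaller.
\item The sharp bound $e^{\sqrt x}$ on area distortion is proved in \cite{bbd} by rebuilding a van Kampen diagram and analyzing its corridors level by level. Here it comes from a pigeonhole argument: if weights have sum at most $x$, then at most $\sqrt x$ of them exceed $\sqrt x$. The argument works for cellular chains, so transversality and handle decompositions are not needed either.
\end{enumerate}

\begin{remark}[Sources]
The plan of alternating two kinds of HNN extension, and of controlling the second kind by area distortion in Gersten's sense \cite{gersten}, is due to Barnard, Brady and Dani. Our face and edge extensions are adapted from their coning and suspended wings. Lemma~\ref{pinch} and inequality \eqref{neighbor} are versions of their corridor and scaling estimates. Proposition~\ref{hnn} is a form, for chains, of the upper bounds in \cite{wp} and \cite[\S6]{bbd}; related estimates for chains appear in \cite{lm,lw}. Lemma~\ref{hurewicz} is standard; compare \cite[Remark 2.7]{bbfs} and \cite{abdy}.
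\end{remark}

Section~\ref{sec:prelim} collects definitions, and Section~\ref{sec:overview} explains the identity behind the construction. The groups are defined in Section~\ref{sec:groups}. Sections~\ref{sec:lower} and~\ref{sec:upper} prove the lower and upper bounds, the latter assuming an area-distortion lemma whose proof occupies Section~\ref{sec:distortion}.

\section{Preliminaries}\label{sec:prelim}

We write $h_1\preceq h_2$ if there is $C>0$ with $h_1(x)\leq Ch_2(Cx)+Cx$ for all $x\geq1$, and $h_1\simeq h_2$ if also $h_2\preceq h_1$. Constants called $C$ may depend on the complexes at hand and may change from line to line.

Apart from universal covers, our complexes are finite, have one vertex, and have a presentation complex as 2-skeleton. A map from a compact $k$-manifold into the $k$-skeleton is \emph{admissible} if the preimage of the open $k$-cells consists of disjoint open balls, each carried homeomorphically onto a cell. The number of these balls is the \emph{area} if $k=2$ and the \emph{volume} if $k=3$.

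Maps between complexes are cellular, send edges to edge paths, and are admissible on 2-cells. By van Kampen's lemma, any assignment of edge loops to the generators of a presentation complex which respects the relations extends to such a map. We use the same symbol for a map, the homomorphism it induces, and its lift to universal covers. Chains are cellular with integer coefficients, and $\norm{\cdot}$ is the $\ell^1$-norm. A lifted map increases areas and norms by at most a constant factor.

\subsection{Filling functions}
Let $X$ be an aspherical complex of dimension at most 3. We identify a sphere in $X$ with any of its lifts to $\wt X$. For an admissible 2-sphere $\sigma$, let $\FVol_X(\sigma)$ be the least volume of an admissible extension to the 3-ball. Following \cite{bbfs}, set
\[
\delta^{(2)}_X(x)=\sup\{\FVol_X(\sigma):\Area(\sigma)\leq x\}.
\]
Up to $\simeq$ this depends only on $G=\pi_1X$ \cite{awp}, and it is written $\delta^{(2)}_G$.

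As $\wt X$ is contractible and has no 4-cells, each 2-cycle in $\wt X$ bounds exactly one 3-chain, which we call its \emph{filling}. Let $V_X(x)$ be the supremum of the norms of the fillings of 2-cycles of norm at most $x$.

\begin{lemma}\label{hurewicz}
If $\xi$ is the filling of the cycle carried by $\sigma$, then $\FVol_X(\sigma)=\norm\xi$. Consequently $\delta^{(2)}_X\leq V_X$.
\end{lemma}

\begin{proof}
An admissible ball bounded by $\sigma$ carries the chain $\xi$, so its volume is at least $\norm\xi$. Conversely, write $\xi$ as a sum of $\norm\xi$ oriented cells, and map that many disjoint balls in the interior of $B^3$ by the characteristic maps of these cells. The 2-skeleton of $\wt X$ is simply connected, so its $\pi_2$ equals its $H_2$. In this group $\sigma$ is the sum of the attaching maps. Hence the map extends over the rest of $B^3$ with values in the 2-skeleton and with boundary $\sigma$. For the last statement, the cycle carried by $\sigma$ has norm at most $\Area(\sigma)$.
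\end{proof}

\subsection{Extensions}
Let $R$ be the rose with petals $a,b$, and let $F=\pi_1R$.

\begin{definition}\label{extension}
Let $X$ be as above, and suppose given finitely many triples $(Y_i,j_i,\psi_i)$, where $Y_i$ is an aspherical 2-complex, $j_i\colon Y_i\to X$ is $\pi_1$-injective, and $\psi_i\colon Y_i\to Y_i$ induces an automorphism. The \emph{extension} $X^+$ of $X$ along these triples is formed by attaching, for each $i$, two copies of $Y_i\times[0,1]$, by $j_i\psi_i$ at $0$ and by $j_i$ at $1$.
\end{definition}

This is a graph of spaces, so it is aspherical \cite{sw}, and its dimension is at most 3. Its fundamental group is a multiple HNN extension of $\pi_1X$, with two stable letters $t$ for each $i$, satisfying $t\,j_i(g)\,t^{-1}=j_i\psi_i(g)$. We regard each pair of stable letters as the images of $a,b$ under a map $R\to X^+$.

Let $M_i$ be the extension of $Y_i$ itself along $(Y_i,\id,\psi_i)$. It is aspherical, with fundamental group $\pi_1Y_i\rtimes F$, and $j_i$ extends to a map $M_i\to X^+$. This map is $\pi_1$-injective, since $\pi_1X^+$ is the amalgam of $\pi_1X$ with the groups $\pi_1M_i$ along the $\pi_1Y_i$. Its image misses the open 3-cells of $X$.

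\section{Overview and geometric intuition}\label{sec:overview}

Fix the automorphism $\varphi$ of $F$ given by
\[
\varphi(a)=a^3b,\quad\varphi(b)=a^2b;\qquad
\varphi^{-1}(a)=ab^{-1},\quad\varphi^{-1}(b)=(ba^{-1})^2b.
\]
Both $\varphi$ and $\varphi^{-1}$ multiply lengths by at most 5, and $\varphi$ at least triples the length of a positive word. Throughout, $W$ is a nonempty positive word in $a,b$, and
\[
W^*=\varphi^{|W|}(W),\qquad\text{so that}\qquad|W^*|\geq3^{|W|}\,|W|.
\]

Suppose $\gamma,u,v$ are homomorphisms from $F$ to some group, such that $u(a),u(b)$ act on $\gamma(F)$ by $\varphi$, and $v(a),v(b)$ act on it by $\varphi^{-1}$. Then the long word $\gamma(W^*)$ has two short spellings:
\[
\gamma(W^*)=u(W)\,\gamma(W)\,u(W)^{-1}=v(W)^{-1}\,\gamma(W)\,v(W).
\]
Picture a sphere tiled by flat triangles and squares whose sides all read $W^*$, in various copies of $F$. Its area is of order $|W^*|^2$. Using the first spelling, we replace each tile by a small tile whose sides read $W$, surrounded by trapezoids. The area drops to order $|W^*|$, and is now concentrated along the old edges. Using the second spelling, we bypass those edges. If $u$ and $v$ commute, the result is again tiled by flat triangles and squares, with all sides reading $W$. Its area is of order $|W|^2$, and the process can be repeated. Neither step lowers the filling volume.

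\section{The groups}\label{sec:groups}

Define $\iota_1,\iota_2,\iota_3\colon R\to R\times R$ by sending a petal $g$ to the edge paths $(g,1)$, $(1,g)$ and $(g,1)(1,g)$ respectively. As a homomorphism, each of these maps $\iota$ has a coordinate projection as a left inverse, and satisfies
\begin{equation}\label{equivariant}
(\varphi\times\varphi)\,\iota=\iota\,\varphi.
\end{equation}

\begin{definition}
Tile $S^2$ by finitely many triangles and squares, with each edge oriented and lying on two distinct faces. A \emph{template} in $X$ is such a tiling together with a \emph{label} $\gamma_e\colon R\to X$ for every edge $e$ and a $\pi_1$-injective map $j_f\colon R\times R\to X$ for every face $f$. We require that the labels around $f$, read from some corner in some direction, be the composites with $j_f$ of
\[
\iota_1\,\iota_2\,\iota_3^{-1}\quad\text{for a triangle},\qquad
\iota_1\,\iota_2\,\iota_1^{-1}\iota_2^{-1}\quad\text{for a square}.
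\]
An exponent $-1$ marks an edge traversed backwards.
\end{definition}

Thus if $e$ is a side of $f$, then $\gamma_e=j_f\iota$ for one of the three maps $\iota$. In particular $\gamma_e$ is $\pi_1$-injective.

\begin{example}\label{cube}
The boundary of a cube is a template in $R\times R\times R$. The edges parallel to the $i$th axis are labeled by the inclusion of the $i$th factor, and the $j_f$ are the inclusions of products of two factors.
\end{example}

Let $X$ be an aspherical 3-complex with a template. We construct complexes $X\subset X'\subset X''$ and a template in $X''$.

\subsection{The face extension}
Let $X'$ be the extension of $X$ along the triples $(R\times R,\,j_f,\,\varphi\times\varphi)$, one for each face $f$. Write $u_f\colon R\to X'$ for the stable letters of $f$, and $M_f$ for the corresponding complex $M_i$.

Let $e$ be an edge, with adjacent faces $f,f'$. Let $F_4$ be the free group on the four stable letters of $f$ and $f'$, and let $Y_e$ be the presentation complex of
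\[
F\rtimes F_4=\langle\,a,b,\text{ the four letters }t\mid tat^{-1}=\varphi(a),\ tbt^{-1}=\varphi(b)\,\rangle.
\]
It is aspherical, being a graph of roses. Let $Y_{e,f}$ be the subcomplex which omits the letters of $f'$. By \eqref{equivariant}, the maps $\iota$ and $u_f$ extend to a map $Y_{e,f}\to M_f$, and likewise for $f'$. The two composites into $X'$ both equal $\gamma_e$ on $R$, so they combine to give $j_e\colon Y_e\to X'$.

\begin{lemma}\label{edgegroup}
The map $j_e$ is $\pi_1$-injective, and $j_e(\pi_1Y_e)\cap\pi_1X=\gamma_e(F)$.
\end{lemma}

\begin{proof}
Let $q_e\colon\pi_1X'\to F_4$ kill $\pi_1X$ and the stable letters of all faces other than $f,f'$. Then $q_ej_e$ is the projection $F\rtimes F_4\to F_4$. So only elements of $F$ can be mapped into $\pi_1X$, and on $F$ the map $j_e$ is the injection $\gamma_e$.
\end{proof}

\subsection{The edge extension}
Since $\varphi^{-1}$ commutes with $\varphi$, there is a map $\theta\colon Y_e\to Y_e$, inducing an automorphism, which is $\varphi^{-1}$ on $R$ and fixes the other four edges. Let $X''$ be the extension of $X'$ along the triples $(Y_e,j_e,\theta)$, one for each edge $e$. Write $v_e\colon R\to X''$ for the stable letters of $e$, and $M_e$ for the corresponding complex $M_i$.

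The 2-cells of $X''$ outside $X$ are therefore the following. Here $t$ is a stable letter of a face $f$, $s$ is a stable letter of an edge $e$, and $g$ is a standard generator of $F\times F$ or of $F$.
\begin{align}
t\,j_f(g)\,t^{-1}&=j_f\bigl((\varphi\times\varphi)(g)\bigr),\label{R1}\\
s\,\gamma_e(g)\,s^{-1}&=\gamma_e\bigl(\varphi^{-1}(g)\bigr),\label{R2}\\
t\,s\,t^{-1}&=s\qquad\text{if $e$ is a side of $f$}.\label{R3}
\end{align}

\subsection{The new template}\label{subdivide}
Inside each face $f$ draw a smaller copy of $f$, with the same labels and the same map $j_f$. Join each corner of $f$ to the matching corner of the copy by a \emph{spoke}, oriented inwards and labeled $u_f$. Every old edge $e$ now lies between two trapezoids, which together form a hexagon.

For a face $f$ adjacent to $e$, let $z_{e,f}\colon R\to X''$ send each petal $g$ to the path $v_e(g)u_f(g)$. Cut $e$ into thirds. Label the middle third $\gamma_e$, keeping its orientation, and label the outer thirds $v_e$, oriented away from the middle. In each of the two trapezoids, join the ends of the middle third to the matching corners of the small face by edges labeled $z_{e,f}$. This cuts the hexagon into four triangles and two squares, as in Figure~\ref{fig:hexagon}.

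\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,every node/.style={font=\small}]
\coordinate (P) at (-5,0);     \coordinate (Q) at (5,0);
\coordinate (A) at (-1.8,1.8); \coordinate (B) at (1.8,1.8);
\coordinate (C) at (-1.8,0);   \coordinate (D) at (1.8,0);
\coordinate (E) at (-1.8,-1.8);\coordinate (G) at (1.8,-1.8);
\begin{scope}[->,shorten >=2pt]
\draw (P)--node[above left]{$u_f$}(A);
\draw (Q)--node[above right]{$u_f$}(B);
\draw (P)--node[below left]{$u_{f'}$}(E);
\draw (Q)--node[below right]{$u_{f'}$}(G);
\draw (A)--node[above]{$\gamma_e$}(B);
\draw (C)--node[above]{$\gamma_e$}(D);
\draw (E)--node[below]{$\gamma_e$}(G);
\draw (C)--node[above,pos=.35]{$v_e$}(P);
\draw (D)--node[above,pos=.35]{$v_e$}(Q);
\draw (C)--node[right]{$z_{e,f}$}(A);
\draw (D)--node[left]{$z_{e,f}$}(B);
\draw (C)--node[right]{$z_{e,f'}$}(E);
\draw (D)--node[left]{$z_{e,f'}$}(G);
\end{scope}
\foreach \p in {P,Q,A,B,C,D,E,G} \fill (\p) circle (1.5pt);
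\end{tikzpicture}
\caption{The hexagon around $e$. The old edge is the long diagonal.}\label{fig:hexagon}
\end{figure}

It remains to give these six faces their maps. Drop the subscripts and work in $\pi_1M_e=\pi_1Y_e\rtimes F$. The subgroup $v(F)$ commutes with $u(F)$. The subgroup $z(F)$ commutes with $\gamma(F)$, because its generators act by $\varphi^{-1}\varphi$. The projection $\pi_1M_e\to F$ is a left inverse of $v$ and of $z$, and it kills the images of the injections $u$ and $\gamma$. So each of the pairs $(v,u)$ and $(z,\gamma)$ defines an embedding of $F\times F$. Realize these embeddings by maps
\[
R\times R\to M_e\to X''
\]
which take $(\iota_1,\iota_2)$ to the given pair. The first takes $\iota_3$ to $z$, and we assign it to the triangles. The second we assign to the squares. Every edge of the new tiling lies on two distinct faces, so we have a template in $X''$.

\begin{definition}
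Let $X_0=R\times R\times R$, with the template of Example~\ref{cube}, and let $X_{n+1}=X_n''$, with the template just described. Put
\[
H_n=\pi_1X_n,\qquad G_n=\pi_1X_n'.
\]
\end{definition}

All these complexes are finite and aspherical, so the groups are of type $\mathcal F_3$.

\section{Lower bounds}\label{sec:lower}

\begin{lemma}\label{monotone}
Let $X^+$ be an extension of $X$, and let $\sigma$ and $\sigma^+$ be admissible spheres in $X$ and $X^+$. Suppose that they differ only on some disks with disjoint interiors, and that on each disk they factor through the same $M_i$, by maps which agree on the boundary. Then $\FVol_{X^+}(\sigma^+)\geq\FVol_X(\sigma)$.
\end{lemma}

\begin{proof}
Since each $M_i$ is aspherical, the spheres are homotopic in the complement of the open 3-cells of $X$. Lift the homotopy to $\wt{X^+}$, starting in the subcomplex $\wt X$. We see that the filling of $\sigma^+$ is the filling of $\sigma$ in $\wt X$ plus a chain containing no 3-cell of $\wt X$. There is no cancellation between the two, and Lemma~\ref{hurewicz} applies.
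\end{proof}

In $R\times R$, the commutator of $\iota_1(W)$ and $\iota_2(W)$ bounds a square grid of area $|W|^2$. The loop $\iota_1(W)\iota_2(W)\iota_3(W)^{-1}$ bounds the part of this grid below a staircase. A template in $X$ therefore gives an admissible sphere $S(W)$: map each edge $e$ by $\gamma_e(W)$, and each face $f$ by one of these two disks followed by $j_f$. We have
\begin{equation}\label{area}
\Area S(W)\leq C|W|^2.
\end{equation}
Let $S''(W)$ be the sphere given in the same way by the new template in $X''$.

\begin{lemma}\label{step}
There are admissible spheres $S'(W)$ in $X'$ with $\Area S'(W)\leq C|W^*|$ and
\[
\FVol_{X''}S''(W)\ \geq\ \FVol_{X'}S'(W)\ \geq\ \FVol_XS(W^*).
\]
\end{lemma}

\begin{proof}
We define $S'(W)$ on the tiling by small faces and trapezoids from Section~\ref{subdivide}. On small faces and spokes it agrees with $S''(W)$. On an old edge $e$ it is $\gamma_e(W^*)$. In $Y_{e,f}$ the relation $u_f(W)\,W\,u_f(W)^{-1}=W^*$, derived by conjugating one letter at a time, bounds a disk of area
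\[
\sum_{i=0}^{|W|-1}|\varphi^i(W)|\leq|W^*|.
\]
We map the trapezoid of $f$ along $e$ by this disk followed by $j_e$. Since $|W|^2\leq|W^*|$, the area bound holds.

On each old face $f$, the spheres $S(W^*)$ and $S'(W)$ both factor through $M_f$, and both send the sides to the loops $\iota(W^*)$ there. On the hexagon around $e$, the spheres $S'(W)$ and $S''(W)$ both factor through $M_e$, with the same boundary loop in $Y_e$. Outside the hexagons they coincide. Now apply Lemma~\ref{monotone} twice.
\end{proof}

\begin{prop}[Lower bounds]\label{lower}
For $n\geq1$ we have $\delta^{(2)}_{H_n}(x)\succeq\exp^n(\sqrt x)$ and $\delta^{(2)}_{G_n}(x)\succeq\exp^n(x)$.
\end{prop}

\begin{proof}
Write $S_n(W)$ and $S_n'(W)$ for the spheres in $X_n$ and $X_n'$. The sphere $S_0(W)$ is the boundary of a product of three arcs of length $|W|$ in a product of trees, so its filling has norm $|W|^3\geq|W|$. As $|W^*|\geq e^{|W|}$, Lemma~\ref{step} and induction give
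\[
\FVol_{X_n}S_n(W)\geq\exp^n(|W|),\qquad\FVol_{X_n'}S_n'(W)\geq\exp^n(|W^*|).
\]
By \eqref{area} and Lemma~\ref{step}, these spheres have area at most $C|W|^2$ and $C|W^*|$. Let $x$ be large and take $W=a^r$. For $H_n$, choose $r=\lfloor\sqrt{x/C}\rfloor$. For $G_n$, note that $|W^*|=r|\varphi^r(a)|$ grows by a factor of at most 8 when $r$ increases by 1, and choose $r$ with $x/(8C)\leq|W^*|\leq x/C$.
\end{proof}

\section{Upper bounds for extensions}\label{sec:upper}

\begin{prop}\label{hnn}
Let $X^+$ be an extension of $X$, and let $x,K\geq1$. Suppose that whenever $c$ is a 1-cycle in some $\wt Y_i$ such that $\norm c\leq x$ and $j_i(c)$ bounds a chain of norm at most $x$ in $\wt{X^+}$, the cycle $c$ bounds a chain of norm at most $K\norm c$ in $\wt Y_i$. Then
\[
V_{X^+}(x)\leq y\bigl(1+V_X(y)\bigr),\qquad y=CKx,
\]
where $C$ depends only on the extension.
\end{prop}

\begin{proof}
The space $\wt{X^+}$ consists of disjoint copies of $\wt X$, joined in the pattern of the Bass--Serre tree by slabs $\wt Y_i\times(0,1)$. Let $\zeta$ be a 2-cycle with $\norm\zeta\leq x$. Its part in a slab $\Sigma$ has the form $c_\Sigma\times[0,1]$, and $\sum\norm{c_\Sigma}\leq x$. The equation $\partial\zeta=0$, read inside $\Sigma$, says that $c_\Sigma$ is a cycle. The slab separates $\wt{X^+}$, and the same equation, read beyond the end $1$, says that the part of $\zeta$ on that side has boundary $\pm j_i(c_\Sigma)$. By hypothesis, $c_\Sigma=\partial d_\Sigma$ with $\sum\norm{d_\Sigma}\leq Kx$.

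The cycle $\zeta-\sum\partial(d_\Sigma\times[0,1])$ has no cells in any slab, and its norm is at most $y=CKx$ for a suitable $C\geq1$. It is thus a sum of at most $y$ cycles, each of norm at most $y$ and each in one copy of $\wt X$. Filling these and adding $\sum d_\Sigma\times[0,1]$ gives the filling of $\zeta$.
\end{proof}

When every $Y_i$ is $R\times R$ we may take $K=x$. Indeed, a 1-cycle $c$ is a sum of loops of total length $\norm c$, and a loop of length $\ell$ in a product of two trees has area at most $\ell^2$. For the edge extension we use the following lemma, proved in Section~\ref{sec:distortion}.

\begin{lemma}[Area distortion]\label{distortion}
Let $e$ be an edge of a template in $X$, and let $c$ be a 1-cycle in $\wt Y_e$. If $j_e(c)$ bounds a chain of norm at most $x$ in $\wt{X''}$, then $c$ bounds a chain of norm at most $2\cdot130^{\sqrt x}\,\norm c$ in $\wt Y_e$.
\end{lemma}

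\begin{proof}[Proof of Theorem~\ref{main}]
For $n\geq0$ and $x\geq1$, Proposition~\ref{hnn} now gives
\begin{align}
V_{X_n'}(x)&\leq Cx^2\bigl(1+V_{X_n}(Cx^2)\bigr),\label{rec1}\\
V_{X_{n+1}}(x)&\leq e^{C\sqrt x}\bigl(1+V_{X_n'}(e^{C\sqrt x})\bigr).\label{rec2}
\end{align}
The complex $X_0$ is the extension of $R\times R$ along $(R\times R,\id,\id)$, and $V_{R\times R}=0$. So $V_{X_0}(x)\leq Cx^2$. By \eqref{rec1}, $V_{X_0'}$ is polynomially bounded, and by \eqref{rec2}, $V_{X_1}(x)\leq e^{C\sqrt x}$.

Suppose $V_{X_n}(x)\leq\exp^n(C\sqrt x)$ for some $n\geq1$. Enlarging $C$, we get $V_{X_n'}(x)\leq\exp^n(Cx)$ from \eqref{rec1}, and then $V_{X_{n+1}}(x)\leq\exp^{n+1}(C\sqrt x)$ from \eqref{rec2}. These bounds therefore hold for all $n\geq1$. They pass to $\delta^{(2)}$ by Lemma~\ref{hurewicz}, and they match the lower bounds of Proposition~\ref{lower}.
\end{proof}

\section{Proof of the area-distortion lemma}\label{sec:distortion}

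\subsection{Words along corridors}
For a face $f$, let $\mathcal A_f$ be the alphabet consisting of the four standard generators of $j_f(F\times F)$ and the stable letters of the sides of $f$.

\begin{lemma}\label{pinch}
Let $e$ be a side of $f$, and let $g\in F$. If $\gamma_e(g)$ is represented in $\pi_1X''$ by a word of length $\ell$ in $\mathcal A_f^{\pm1}$, then $|g|\leq5^\ell$.
\end{lemma}

\begin{proof}
Suppose the word contains a stable letter. By Britton's lemma over the base group $\pi_1X'$, it has a subword $s^{\pm1}j_f(p)\,s^{\mp1}$, where $s$ belongs to a side $e'$ of $f$, $p$ is a word in the generators of $F\times F$, and $j_f(p)\in j_{e'}(\pi_1Y_{e'})$. By Lemma~\ref{edgegroup}, $j_f(p)\in\gamma_{e'}(F)$. By \eqref{R2} and \eqref{equivariant}, we may replace the subword by $j_f\bigl((\varphi\times\varphi)^{\mp1}(p)\bigr)$. This removes two stable letters and multiplies the length by at most 5.

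After at most $\ell/2$ steps we have a word of length at most $5^{\ell/2}\ell\leq5^\ell$ in the generators of $j_f(F\times F)$. Now $\gamma_e=j_f\iota$, where $j_f$ is injective and $\iota$ has a coordinate projection as left inverse. Projecting gives a word for $g$ that is no longer.
\end{proof}

\subsection{Two estimates for the filling}
Let $c$ be as in Lemma~\ref{distortion}, with $j_e(c)=\partial\beta$ and $\norm\beta\leq x$. The complex $\wt Y_e$ projects to the Cayley tree $T$ of $F_4$. Over a vertex $w$ lies a copy $\wt R_w$ of the tree $\wt R$, with vertex set $wF$. Over the edge $\tau$ from $w$ to $wt$ lies a band $\wt R_{wt}\times[0,1]$, attached to $\wt R_{wt}$ by the identity and to $\wt R_w$ by $\varphi$. As $\wt Y_e$ is contractible, we can write
\[
c=\partial\sum_\tau d_\tau\times[0,1],
\]
where $d_\tau$ is a 1-chain in $\wt R_{wt}$. We must bound $\sum\norm{d_\tau}$.

A 1-chain in a tree is determined by its boundary. The part of $c$ over the interior of $\tau$ is $\partial d_\tau\times[0,1]$, so \emph{at most $\norm c$ of the $d_\tau$ are nonzero}. For the same reason, $\varphi$ and $\varphi^{-1}$ induce mutually inverse maps on the 1-chains of $\wt R$, so $\varphi$ changes norms by a factor between $1/5$ and $5$. The part of $c$ over a vertex $w$ is a sum of terms $\pm d_\tau$ or $\pm\varphi(d_\tau)$, one for each edge $\tau$ at $w$. Solving for one term gives our first estimate: for either endpoint $w$ of $\tau$,
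\begin{equation}\label{neighbor}
\norm{d_\tau}\leq25\Bigl(\norm c+\sum_{\tau'\ni w,\ \tau'\neq\tau}\norm{d_{\tau'}}\Bigr).
\end{equation}
The second estimate uses $\beta$.

\begin{lemma}\label{weights}
There are integers $m_\tau\geq0$ with $\sum_\tau m_\tau\leq x$ and $\norm{d_\tau}\leq5^{m_\tau}$.
\end{lemma}

\begin{proof}
Extend the homomorphism $q_e$ from the proof of Lemma~\ref{edgegroup} to $\pi_1X''$ by killing the stable letters of all edges. Let $\tau$ run from $w$ to $wt$, where $t$ is a stable letter of the face $f$. Say that an edge of $\wt{X''}$ lies \emph{over} $\tau$ if it is a $t$-edge from a vertex $h$ to $ht$ with $q_e(h)=w$. This is compatible, under $j_e$, with the projection $\wt Y_e\to T$.

The only 2-cells involving $t$ are \eqref{R1} and \eqref{R3}. The boundary of a lift of such a cell has just two edges labeled by stable letters of faces. They lie over the same edge of $T$, and their terminal vertices differ by right multiplication by a letter of $\mathcal A_f$. So the edges over $\tau$, and the 2-cells containing them, are the vertices and edges of a graph $\Lambda_\tau$, in which paths spell words in $\mathcal A_f^{\pm1}$. No 2-cell belongs to two of these graphs. Hence $\beta$ restricts to 1-chains $\beta_\tau$ in the $\Lambda_\tau$ whose norms $m_\tau$ have sum at most $x$.

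Identify each edge over $\tau$ with its terminal vertex. Then the part of the equation $\partial\beta=j_e(c)$ over $\tau$ reads $\partial\beta_\tau=j_e(\partial d_\tau)$. Decompose $\beta_\tau$, without cancellation, into loops and paths with endpoints in the support of its boundary. The paths have lengths $\ell_i\geq1$ with $\sum\ell_i\leq m_\tau$. Their endpoints are images of vertices of $\wt R_{wt}$, so each path spells an element of $\gamma_e(F)$. By Lemma~\ref{pinch}, the corresponding vertices are joined in $\wt R_{wt}$ by an arc of length at most $5^{\ell_i}$. The sum of these arcs has the same boundary as $d_\tau$, so it equals $d_\tau$. Thus $\norm{d_\tau}\leq\sum5^{\ell_i}\leq5^{m_\tau}$.
\end{proof}

\subsection{Light and heavy edges}

\begin{proof}[Proof of Lemma~\ref{distortion}]
Call an edge $\tau$ of $T$ \emph{light} if $m_\tau\leq\sqrt x$, and \emph{heavy} otherwise. There are at most $\sqrt x$ heavy edges. For a set $A$ of edges of $T$, put
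\[
N(A)=\norm c+\sum_{\tau\in A}\norm{d_\tau}.
\]
Start with $A$ the set of light edges. At most $\norm c$ of them contribute, so $N(A)\leq2\cdot5^{\sqrt x}\norm c$ by Lemma~\ref{weights}. The edges outside $A$ form a finite forest. As long as it is nonempty it has a leaf, that is, a vertex $w$ lying on exactly one edge $\tau\notin A$. By \eqref{neighbor}, $\norm{d_\tau}\leq25N(A)$, so adding $\tau$ to $A$ multiplies $N(A)$ by at most 26. After at most $\sqrt x$ such steps $A$ contains every edge, and
\[
\sum_\tau\norm{d_\tau}\leq26^{\sqrt x}\cdot2\cdot5^{\sqrt x}\,\norm c=2\cdot130^{\sqrt x}\,\norm c.\qedhere
\]
\end{proof}

\end{document}
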